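\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ra}{\overrightarrow}
\newcommand{\la}{\overleftarrow}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rm}[Thm]{Remark}

\begin{document}
\title{Natural operators and affine tensors on Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which natural multilinear differential operators on tensor fields are compatible with Lie groupoids, in all dimensions above an explicit and sharp bound. Such an operator is a linear combination of contraction graphs. It preserves affine tensors if and only if its graphs are connected. It preserves multiplicative tensors if and only if, in addition, their number of loops is even, and in this case it is a multilinear functor between the $2$-vector spaces of affine tensors. All these functors are simultaneously Morita invariant. The graded strict Lie $2$-algebras and the strict monoidal category of Lang, Liu and Sheng are special cases without loops.
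\end{abstract}

\tableofcontents

\section{Introduction}

A tensor field on a Lie groupoid $\G$ is multiplicative if it is a $1$-cocycle on a Whitney sum of copies of $T\G$ and $T^*\G$ \cite{BD2}. Poisson, symplectic and holomorphic groupoids are defined by such tensors; see \cite{KS} for a survey. Allowing the tensor to be nonzero on the units leads to affine tensors, which go back to Weinstein's work on affine Poisson structures \cite{We}.

Lang, Liu and Sheng \cite{LLS} showed that affine tensors are the arrows of a $2$-vector space whose objects are the multiplicative tensors. They proved that the Schouten bracket and the composition of $(1,1)$-tensors are functors, and the published version of their paper adds the Fr\"olicher--Nijenhuis bracket. That the two brackets preserve multiplicativity was known from \cite{ILX,BD1}. Chen, Lang and Liu later treated contraction with a bivector field and the Koszul bracket \cite{CLL1,CLL2}. Morita invariance of the resulting Lie $2$-algebras is proved in \cite{BL,OW} for vector fields and in \cite{BCLX} for multivector fields. More recently, Ye made the Morita transfer of quasi-Poisson structures explicit \cite{Ye}, and Rodr\'iguez introduced Morita equivalence for multiplicative $(1,1)$-tensors \cite{Ro}. Each of these works deals with particular operators, and in each of these operators the indices are contracted along trees.

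The aim of this paper is to decide the question for all natural operators. Let $D$ be a natural multilinear differential operator taking tensors of types $(p_1,q_1),\dots,(p_n,q_n)$ to a tensor of type $(p,q)$, where the first entry counts upper indices. No symmetry is assumed and the order is arbitrary. In coordinates, $D$ is a linear combination of graphs which record the contractions of indices \cite{Ma}. Put
\begin{equation}\label{rl}
r=p_1+\dots+p_n+q,\qquad \ell=\sum_{v=1}^n(p_v-1)-(p-1).
\end{equation}
Each graph has $r$ edges, and each connected graph has $\ell$ loops. We prove the following for a nonzero operator in dimension $d\geq 2r$ (Theorems \ref{main} and \ref{class}).
\begin{itemize}
\item $D$ preserves affine tensors on all $d$-dimensional Lie groupoids if and only if all its graphs are connected.
\item $D$ preserves multiplicative tensors on all of them if and only if its graphs are connected and $\ell$ is even. Exactly in this case, $D$ is a multilinear functor of the $2$-vector spaces.
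\end{itemize}
An operator satisfying these conditions has the same properties on Lie groupoids of every dimension, with no hypothesis on the source fibers. For $r\geq3$, the classification fails in dimension $2r-1$ (Proposition \ref{sharp}). We also show that a Morita equivalence induces a span of equivalences of $2$-vector spaces which commutes strictly with all these functors (Theorem \ref{morita}).

It may be unexpected that loops are allowed at all. For example, the full contraction of an affine $k$-vector field with an affine $k$-form, $k\geq1$, is an affine function, and for odd $k$ this contraction preserves multiplicativity. The main step in the proof is to show that right-invariant tensors form an ideal for every connected operator. We do this by splitting a right-invariant input into vector fields and functions and straightening these one at a time.

Section 2 fixes the conventions on affine tensors and graphs. In Section 3 we prove that the conditions above are sufficient and give examples. Section 4 contains the converse and its sharpness, and Section 5 is devoted to Morita invariance.

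\section{Preliminary}

\subsection{Multiplicative and affine tensors}

For a manifold $N$ we write $T^{p,q}(N)=\Gamma(TN^{\otimes p}\otimes T^*N^{\otimes q})$. The symbol $\iota$ denotes the contraction of a vector or a covector with any one chosen index of a tensor.

Let $\G\rightrightarrows M$ be a Lie groupoid, with $gh$ defined when $s(g)=t(h)$. By its dimension we mean that of the manifold $\G$. Let $A=\ker ds|_M$. For $a\in\Gamma(A)$, let $\ra a$ be the right-invariant vector field and put $\la a=-\inv_*\ra a$. We use the tangent groupoid $T\G\rightrightarrows TM$ and the cotangent groupoid $T^*\G\rightrightarrows A^*$; see \cite{Mk}. All their structure maps are fiberwise linear. In $T^*\G$ we have $\langle t\xi,a\rangle=\langle\xi,\ra a\rangle$ and $\langle s\xi,a\rangle=\langle\xi,\la a\rangle$, and the units are the covectors annihilating $TM$. Covectors $\xi,\eta,\zeta$ at $g,h,gh$ satisfy $\xi\cdot\eta=\zeta$ if and only if
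\begin{equation}\label{cot}
\zeta(X\cdot Y)=\xi(X)+\eta(Y)\qquad\text{for all composable } X\in T_g\G,\ Y\in T_h\G.
\end{equation}

A tensor $F\in T^{p,q}(\G)$ is a fiberwise multilinear function on the Lie groupoid
\[\bG=\oplus^pT^*\G\oplus^qT\G\ \rightrightarrows\ \bM=\oplus^pA^*\oplus^qTM.\]

\begin{Def}{\rm(\cite{BD2,LLS})}
The tensor $F$ is {\bf affine} if
\begin{equation}\label{aff}
F(\gamma\eta)=F(\gamma)+F(\eta)-F(1_{s\gamma})
\end{equation}
for all composable $\gamma,\eta\in\bG$. It is {\bf multiplicative} if moreover $F|_{\bM}=0$.
\end{Def}

A section $f$ of $A^{\otimes p}\otimes T^*M^{\otimes q}$ is a function on $\bM$ and gives two affine tensors $\ra f=f\circ t$ and $\la f=f\circ s$. We reserve the words {\bf right-invariant} and {\bf left-invariant} for tensors of these two forms. Thus $F$ is right-invariant if and only if $F(\eta)$ depends only on $t\eta$. This can be checked on the sets $t^{-1}(U)$, with $U\subset M$ small and open, and there a right-invariant tensor is a finite sum of products
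\begin{equation}\label{split}
t^*\varphi_0\ \ra{a_1}\otimes\dots\otimes\ra{a_p}\otimes d(t^*\varphi_1)\otimes\dots\otimes d(t^*\varphi_q),\qquad a_i\in\Gamma(A),\ \varphi_j\in C^\infty(M).
\end{equation}

If $F$ is affine and $f=F|_{\bM}$, then $F_r=F-\ra f$ and $F_l=F-\la f$ are multiplicative by \eqref{aff}. They are the only multiplicative tensors which differ from $F$ by a right-invariant and by a left-invariant tensor respectively. As in \cite{LLS}, where skew-symmetry is assumed but plays no role, we obtain a $2$-vector space \cite{Baez}
\[\T^{p,q}(\G):\quad T^{p,q}_{\aff}(\G)\rightrightarrows T^{p,q}_{\mult}(\G).\]
The arrow $F$ has source $F_r$ and target $F_l$, and the composition is
\begin{equation}\label{comp}
F*F'=F+F'-\Phi\qquad\text{if } F_r=F'_l=\Phi.
\end{equation}
So the arrows from $\Phi$ to $\Phi'$ correspond to the sections $f$ with $\Phi'-\Phi=\delta f$, where $\delta f:=\ra f-\la f$. A {\bf multilinear functor} is a functor from a product of $2$-vector spaces to a $2$-vector space which is multilinear on objects and arrows.

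We shall also use the involution $F^\dagger(\gamma)=-F(\gamma^{-1})$. It preserves affine tensors and exchanges right- and left-invariant ones. By \eqref{cot}, the inverse of a covector $\xi$ is $-\inv^*\xi$. Together with \eqref{aff} for $\eta=\gamma^{-1}$, this gives
\begin{equation}\label{dag}
F^\dagger=(-1)^{p+1}\inv^*F,\qquad\text{and}\qquad F^\dagger=F-\ra f-\la f\quad\text{if $F$ is affine.}
\end{equation}

\subsection{Natural operators and graphs}

This subsection is standard; see \cite{KMS,KT}, and \cite{Ma} for the language of graphs. A {\bf natural operator in dimension $d$} is a family of multilinear differential operators
\[D:T^{p_1,q_1}(N)\times\dots\times T^{p_n,q_n}(N)\to T^{p,q}(N),\qquad \dim N=d,\]
which commutes with pullback by open embeddings. We abbreviate $D(F_1,\dots,F_n)$ to $D(F)$.

On $\R^d$, evaluate the output on constant covectors $\xi_1,\dots,\xi_p$ and constant vectors $Y_1,\dots,Y_q$. A {\bf graph} has one inner vertex for each $F_v$ and one outer vertex for each $\xi_i$ and each $Y_j$. One edge starts at each upper index of $F_1,\dots,F_n,Y_1,\dots,Y_q$. It ends either at a lower index of one of $F_1,\dots,F_n,\xi_1,\dots,\xi_p$, or as a derivative at an inner vertex. Each lower index receives exactly one edge, while an inner vertex may receive any unordered set of derivative edges. An edge may join a vertex to itself.

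A graph $\Lambda$ defines an operator on every $\R^d$: put a summation index on each edge and multiply the corresponding components and partial derivatives. For example, $X^k(\partial_kX'^i)\xi_i$ is a tree, the trace $J^i_i$ has one loop, and the tensor product is disconnected. With the notation \eqref{rl}, a graph has $r$ edges, and a connected graph has first Betti number $r-(n+p+q)+1=\ell$.

\begin{Def}
A {\bf universal operator} is a linear combination $D=\sum c_\Lambda\Lambda$ of graphs of a fixed type which is natural in every dimension. Its graphs are the $\Lambda$ with $c_\Lambda\neq0$. It is a {\bf connected operator} if $n\geq1$ and all its graphs are connected. We then call $\ell$ its {\bf loop number}.
\end{Def}

Suppose that the edges $e$ of $\Lambda$ are assigned distinct coordinates $x^e$ of $\R^d$. The {\bf test data} of $\Lambda$ are defined as follows. At each vertex, inner or outer, put $\partial/\partial x^e$ in the upper index where $e$ starts and $dx^e$ in the lower index where $e$ ends, and multiply by $x^e$ for each derivative edge $e$ ending there. On these data, at the origin,
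\begin{equation}\label{test}
\text{$\Lambda$ takes the value $1$ and every other graph takes the value $0$.}
\end{equation}
Indeed, in a nonzero term each edge must carry the coordinate of its starting point, and this determines where it ends. In particular, the graphs are linearly independent on $\R^d$ when $d\geq r$.

\begin{Lem}\label{stable}
If $d\geq r+1$, every natural operator in dimension $d$ is given by a unique universal operator.
\end{Lem}
\begin{proof}
On $\R^d$ the operator commutes with translations and with $GL_d(\R)$. By the first fundamental theorem of invariant theory it is a linear combination $D$ of graphs, which is unique by \eqref{test}. By the Leibniz rule,
\[L_XD(F)-\sum_vD(F_1,\dots,L_XF_v,\dots,F_n)\]
is a combination of graphs with an extra vector field input $X$, hence with $r+1$ edges, and its coefficients do not depend on the dimension. It vanishes on $\R^d$, so by \eqref{test} it vanishes in every dimension. Thus $D$ commutes with local flows and affine maps in every dimension. Since every finite jet of a local diffeomorphism is the jet of a composite of such maps, $D$ is natural.
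\end{proof}

\section{Connected operators on a Lie groupoid}

We begin with a criterion for a tensor to be affine. It is a version, valid without source-connectedness, of the characterization of multiplicative tensors by Bursztyn and Drummond \cite{BD2}; for multivector fields see also \cite{We,ILX,LLS}. A local bisection $b:U\to\G$, with $s\circ b=\mathrm{id}$, defines an open embedding $\lambda_b:t^{-1}(U)\to\G$ by $\lambda_b(h)=b(t(h))h$.

\begin{Lem}\label{crit}
A tensor $F$ on $\G$ is affine if and only if the following two conditions hold:
\begin{itemize}
\item[\rm(1)] all contractions $\iota_{\ra a}F$ and $\iota_{t^*\alpha}F$, with $a\in\Gamma(A)$ and $\alpha\in\Omega^1(M)$, are right-invariant;
\item[\rm(2)] $\lambda_b^*F-F$ is right-invariant on $t^{-1}(U)$ for every local bisection $b:U\to\G$.
\end{itemize}
In this case $L_{\ra a}F$ is also right-invariant. If $F$ is left-invariant, all these tensors vanish.
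\end{Lem}
\begin{proof}
For $\gamma\in\bG$, consider the function $\Delta_\gamma(\eta)=F(\gamma\eta)-F(\eta)$ on $t^{-1}(s\gamma)$. Call $\gamma$ good if $\Delta_\gamma$ is constant. Units and products of good elements are good. Comparing with $\eta=1_{s\gamma}$, we see that $F$ is affine if and only if every $\gamma$ is good. We examine two families of elements.

First, let $m\in\bM$ lie over $x\in M$. Let $\gamma$ be obtained from $1_m$ by adding $a_x$ to one vector entry, or $t^*\alpha_x$ to one covector entry. Then $s\gamma=m$. We have $a_x\cdot0_h=\ra a(h)$ in $T\G$, and $(t^*\alpha_x)\cdot0_h=(t^*\alpha)_h$ in $T^*\G$ by \eqref{cot}. By linearity of the multiplication, $\gamma\eta$ is obtained from $\eta$ by adding $\ra a$ or $t^*\alpha$ to the same entry. So $\Delta_\gamma(\eta)$ is the value of $\iota_{\ra a}F$ or $\iota_{t^*\alpha}F$ on the other entries of $\eta$. Hence (1) implies that all such $\gamma$ are good. The converse follows by taking the chosen entry of $\eta$ to be zero.

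Second, lift $\lambda_b$ to $\bG$ by $d\lambda_b$ on vectors and $(d\lambda_b^{-1})^*$ on covectors, and call the lift $\tilde\lambda_b$. The map $\lambda_b\times\mathrm{id}\times\lambda_b$ preserves the graph of the multiplication of $\G$, and hence its tangent and conormal bundles. In view of \eqref{cot}, this gives $\tilde\lambda_b(\gamma\eta)=\tilde\lambda_b(\gamma)\eta$. For $\beta=\tilde\lambda_b(1_m)$ we get $\beta\eta=\tilde\lambda_b(\eta)$ and $\Delta_\beta(\eta)=(\lambda_b^*F-F)(\eta)$. So (2) holds if and only if all such $\beta$ are good.

These two families generate $\bG$. Indeed, since $T_{1_x}\G=T_xM\oplus A_x$ and $T^*_{1_x}\G=A_x^*\oplus t^*T_x^*M$, every element over $1_x$ is obtained from a unit by left multiplications with elements of the first family. For any $g\in\G$, choose a local bisection $b$ through $g$. Every element over $g$ is then of the form $\tilde\lambda_b(\eta)=\beta\eta$ with $\eta$ over $1_{s(g)}$. This proves the equivalence.

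The flow of $\ra a$ has the form $\lambda_{b_\epsilon}$, so the claim on $L_{\ra a}F$ follows by differentiating (2). If $F$ is left-invariant, then $\Delta_\gamma=0$ for all $\gamma$, because $s(\gamma\eta)=s\eta$.
\end{proof}

The next lemma does not involve groupoids. It rests on the classical device of straightening a vector field. Related statements are in \cite{Ma} for operators on vector fields and in \cite{Ja} for bilinear operators.

\begin{Lem}\label{elim}
Let $D(Z,F_1,\dots,F_n)$ be a universal operator whose first input $Z$ is a vector field or a function. Then $D$ is a finite sum of terms of the following two kinds, in which $D'$ is again a universal operator.
\begin{itemize}
\item[\rm(a)] $D'(F_1,\dots,OF_v,\dots,F_n)$, where $O$ is $L_Z$ or $\iota_Z$ for a vector field, and $\iota_{dZ}$ for a function. Each graph of $D'$ comes from a graph of $D$ in which $Z$ is a leaf attached to $v$, by deleting this leaf and its edge.
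\item[\rm(b)] $Z'\otimes D'(F_1,\dots,F_n)$, up to the order of the indices, where $Z'$ is $Z$ for a vector field, and $Z$ or $dZ$ for a function. Each graph of $D'$ comes from a graph of $D$ by deleting the component of $Z$, which has no other inner vertex.
\end{itemize}
\end{Lem}
\begin{proof}
On an open set $U\subset\R^d$, call $Z$ flat if it is a constant vector field or a polynomial of degree at most one. For flat $Z$, only the graphs in which $Z$ is a leaf or an isolated vertex contribute. Group them according to the other end of the edge at $Z$. This may be a derivative at $v$, an index of $F_v$, or an outer vertex, or there may be no edge. The first two cases give terms of kind (a), since $L_Z=Z^k\partial_k$, $\iota_Z$ and $\iota_{dZ}$ commute with partial derivatives. The last two cases give terms of kind (b). This defines each $D'$ as a combination of graphs, independently of $d$, and proves the decomposition for flat $Z$.

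We now show that each $D'$ is natural. Let $\tau$ be the last coordinate on $U\times\R$. Extend tensors on $U$ trivially to $U\times\R$, that is, with no dependence on $\tau$ and no components along $\tau$. For a tensor $K$ on $U\times\R$, let $[K]$ be the tensor on $U$ obtained by setting $\tau=0$ and discarding all components with an index along $\tau$. Apply the decomposition on $U\times\R$ to the flat inputs $\partial_\tau$ and $\tau$. We find that the operators $D'(\dots,H,\dots)$ of kind (a) belonging to $L_Z$, $\iota_Z$ and $\iota_{dZ}$ are respectively
\[[D(\partial_\tau,\dots,\tau H,\dots)],\qquad[D(\partial_\tau,\dots,d\tau\otimes H,\dots)],\qquad[D(\tau,\dots,\partial_\tau\otimes H,\dots)].\]
Here the factor $d\tau$ or $\partial_\tau$ is placed in the index contracted by $O$. Likewise, the operators of kind (b) are
\[[\iota_{d\tau}D(\partial_\tau,F)],\qquad[\iota_{\partial_\tau}D(\tau,F)],\qquad D(1,F).\]
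In each case every other term of the decomposition is zero or is removed by $[\,\cdot\,]$. These six expressions commute with any local diffeomorphism $\phi$ of $U$, because $D$ commutes with $\phi$ and with $\phi\times\mathrm{id}_\R$. So each $D'$ is universal.

Both sides of the decomposition are therefore natural, and they agree whenever $Z$ is flat in some chart. This is the case near any point where the vector field $Z$, or the differential of the function $Z$, is nonzero. In positive dimension every $Z$ is locally a difference of two such inputs, and in dimension zero every $Z$ is flat. The lemma follows by linearity.
\end{proof}

\begin{Pro}\label{ideal}
Let $D$ be a universal operator and let $F_1,\dots,F_n$ be affine tensors on $\G$. Suppose that some inner vertices are marked, that the marked inputs are right-invariant, and that every component of every graph of $D$ contains a marked vertex. Then $D(F)$ is right-invariant. If in addition some unmarked input is left-invariant, then $D(F)=0$.
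\end{Pro}
\begin{proof}
We prove both assertions, for all $D$, by induction on the number $u$ of unmarked inputs. Fix $u\geq0$ and assume them for all smaller values.

Both assertions can be checked on the sets $t^{-1}(U)$. So we may assume that each marked input is a product \eqref{split}. Regard the vector fields $\ra{a_i}$ and the functions $t^*\varphi_j$ in these products as separate inputs, and mark them all. This gives a new universal operator with the same unmarked inputs. By the Leibniz rule, its graphs come from those of $D$ by splitting each marked vertex into several marked vertices and distributing the ends of edges among them. Every component still contains a marked vertex.

We may thus assume that all marked inputs are vector fields or functions. Under this assumption we use a second induction, on the number of marked inputs. If there is none, then $D=0$ or its only graph is empty. In the latter case $D$ is a constant and has no inputs, so both assertions hold.

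Otherwise, apply Lemma \ref{elim} to a marked input $Z=\ra a$ or $Z=t^*\varphi$. In a term of kind (b), the operator $D'$ satisfies the hypotheses, with the same unmarked inputs and one marked input fewer. The factor $Z'$ is right-invariant. By the second induction, the term is right-invariant, and it vanishes if an unmarked input is left-invariant.

In a term of kind (a), the tensor $OF_v$ is right-invariant by Lemma \ref{crit}. Mark the vertex $v$ of $D'$. Since the deleted leaf was attached to $v$, every component of every graph of $D'$ contains a marked vertex. There are two cases.
\begin{itemize}
\item If $v$ was already marked, then $OF_v$ is again a vector field or a function. The unmarked inputs are unchanged, and the second induction applies.
\item If $v$ was unmarked, then $u$ has decreased, so the term is right-invariant by the first induction. If $F_v$ is left-invariant, the term vanishes because $OF_v=0$ by Lemma \ref{crit}. If another unmarked input is left-invariant, it vanishes by the first induction.\qedhere
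\end{itemize}
\end{proof}

\begin{Thm}\label{main}
Let $D$ be a connected operator with loop number $\ell$, and let $\G$ be any Lie groupoid.
\begin{itemize}
\item[\rm(1)] $D$ takes affine tensors to affine tensors.
\item[\rm(2)] If $\ell$ is even, $D$ takes multiplicative tensors to multiplicative tensors and is a multilinear functor
\[D:\T^{p_1,q_1}(\G)\times\dots\times\T^{p_n,q_n}(\G)\to\T^{p,q}(\G).\]
\item[\rm(3)] If $\ell$ is odd and $\Phi_1,\dots,\Phi_n$ are multiplicative, then $D(\Phi)=\frac12(\ra h+\la h)$ with $h=D(\Phi)|_{\bM}$.
\end{itemize}
\end{Thm}
\begin{proof}
Let the $F_v$ be affine and the $R_v$ right-invariant. By multilinearity and Proposition \ref{ideal},
\begin{equation}\label{gauge}
D(F_1+R_1,\dots,F_n+R_n)-D(F_1,\dots,F_n)\quad\text{is right-invariant.}
\end{equation}

For (1) we check the two conditions of Lemma \ref{crit}. The tensors $\iota_{\ra a}D(F)$ and $\iota_{t^*\alpha}D(F)$ are values of connected operators, obtained from $D$ by turning one outer vertex into an inner vertex. The new input is right-invariant, so these tensors are right-invariant by Proposition \ref{ideal}. Next, by naturality,
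\[\lambda_b^*D(F)=D(F_1+R_1,\dots,F_n+R_n),\qquad R_v=\lambda_b^*F_v-F_v.\]
The $R_v$ are right-invariant on $t^{-1}(U)$, and after shrinking $U$ around a given point they extend to right-invariant tensors on $\G$. So the second condition follows from \eqref{gauge}. This proves (1).

By \eqref{dag}, \eqref{rl} and the naturality of $D$ under $\inv$, we have
\begin{equation}\label{parity}
D(F_1^\dagger,\dots,F_n^\dagger)=(-1)^{\sum(p_v+1)}\inv^*D(F)=(-1)^\ell D(F)^\dagger.
\end{equation}
In particular, \eqref{gauge} also holds with ``left'' in place of ``right''. Let the $\Phi_v$ be multiplicative, so that $\Phi_v^\dagger=\Phi_v$. The tensor $H=D(\Phi)$ is affine by (1). With $h=H|_{\bM}$, equations \eqref{parity} and \eqref{dag} give
\[(-1)^\ell H=H^\dagger=H-\ra h-\la h.\]
For odd $\ell$ this is (3). For even $\ell$, restriction to $\bM$ gives $h=0$, so $H$ is multiplicative.

It remains to prove functoriality for even $\ell$. Write $F_r$, $F_l$ and $F*F'$ for the tuples formed entry by entry. The tensor $D(F_r)$ is multiplicative and differs from $D(F)$ by a right-invariant tensor. Hence $D(F)_r=D(F_r)$, and in the same way $D(F)_l=D(F_l)$. Now let $F_v$ and $F'_v$ be composable for each $v$, say
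\[F_v=\Phi_v+\ra{f_v},\qquad F'_v=\Phi_v+\la{f'_v},\qquad F_v*F'_v=\Phi_v+\ra{f_v}+\la{f'_v}.\]
Expand $D(F*F')$ by multilinearity. By the second assertion of Proposition \ref{ideal}, every term which contains both some $\ra{f_v}$ and some $\la{f'_w}$ vanishes. The remaining terms add up to $D(F)+D(F')-D(\Phi)$, which is $D(F)*D(F')$ by \eqref{comp}.
\end{proof}

Permutations of indices are connected operators with $\ell=0$, so the theorem applies to tensors with prescribed symmetries. By polarization it also applies to polynomial operators without constant term. Since the arrows of $\T^{p,q}(\G)$ are themselves tensors on $\G$, every identity between these operators holds strictly for the corresponding functors. In particular we have the following.

\begin{Cor}\label{lie2}
Let $\mathfrak L$ be a direct sum of spaces of tensors with prescribed symmetries. Suppose that it carries a $\mathbb Z$- or $\mathbb Z_2$-graded Lie bracket whose components are connected operators with even loop numbers. Then $\mathfrak L_{\aff}(\G)\rightrightarrows\mathfrak L_{\mult}(\G)$ is a graded strict Lie $2$-algebra for every Lie groupoid $\G$.
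\end{Cor}

\begin{Rm}
The Schouten and Fr\"olicher--Nijenhuis brackets, the de Rham differential, the composition of two $(1,1)$-tensors and that of a bivector field with a $2$-form are sums of trees. For these operators we recover the results of \cite{LLS}. The Koszul bracket of \cite{CLL1}, as a trilinear operator in a bivector field and two forms, is also a sum of trees. Further examples with $\ell=0$ are the Schouten bracket of symmetric tensors, the Nijenhuis--Richardson and Dorfman brackets, the Magri--Morosi concomitant and the Haantjes torsion.
\end{Rm}

The following examples have loops.

\begin{Ex}
Contracting an upper with a lower index of one tensor has $\ell=1$. So every trace of an affine tensor is affine. Multiplicativity may be lost: the identity of $T\G$ is multiplicative and its trace is the constant $\dim\G$. Contracting two tensors along $k\geq1$ pairs of indices has $\ell=k-1$. This always preserves affine tensors, and it is a bilinear functor for odd $k$.
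\end{Ex}

\begin{Ex}
Identify $\oplus_{p,q}\wedge^pT\G\otimes\wedge^qT^*\G$ with the Clifford bundle of $T\G\oplus T^*\G$ by skew-symmetrization. The Clifford product is $\sum_{k\geq0}B_k$, where $B_k$ contracts the two factors along $k$ pairs of indices, and $B_k(F',F)=(-1)^{k+|F||F'|}B_k(F,F')$ for total degrees $|F|,|F'|$. So the graded commutator is $2(B_1+B_3+\cdots)$, and all its components have even loop number. By Corollary \ref{lie2}, the direct sum of all the $2$-vector spaces of skew-symmetric $(p,q)$-tensors of \cite{LLS} is a $\mathbb Z_2$-graded strict Lie $2$-algebra. The leading term $B_1$, a multiple of the big bracket, gives a $\mathbb Z$-graded one.
\end{Ex}

\begin{Ex}
Let $h$ be a pseudo-Riemannian metric with Levi-Civita connection $\nabla$ and curvature $R$. Let $k$ be any symmetric $(2,0)$-tensor, put $J=k\circ h$, and define
\[Q(X,Y,Z,W)=h(R(X,Y)JZ,JW)-h((\nabla_XJ)Z,(\nabla_YJ)W)+h((\nabla_YJ)Z,(\nabla_XJ)W).\]
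If $C$ denotes the Christoffel symbols, then $hC$ is linear in $\partial h$ and $JC=k(hC)$. Moreover, $(\nabla_XJ)Z=C(X,JZ)+(\partial_XJ)Z-JC(X,Z)$, and
\[h(R(X,Y)Z,W)-h(C(X,Z),C(Y,W))+h(C(Y,Z),C(X,W))\]
is linear in $\partial^2h$. So the terms of $Q$ containing $h^{-1}$ cancel, and $Q$ is a sum of trees in $h$ and $k$. By continuity it is natural for degenerate $h$ as well. For $k=h^{-1}$ it is the Riemann tensor.

Suppose now that $h$ and $h^{-1}$ are multiplicative on $\G$. By Theorem \ref{main}, the Riemann tensor ($\ell=0$) is multiplicative, the Ricci tensor ($\ell=1$) has the form $t^*\beta+s^*\beta$, and the scalar curvature ($\ell=2$) is a multiplicative function.
\end{Ex}

\section{Classification of the compatible operators}

We now prove the converse of Theorem \ref{main}. If $r=0$, the only operators are the multiples of the product of functions, so we assume $r\geq1$. Then $2r\geq r+1$, and in dimension $d\geq2r$ Lemma \ref{stable} identifies natural operators with universal operators.

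\begin{Thm}\label{class}
Let $D$ be a nonzero natural $n$-linear operator in dimension $d\geq2r$, with $n,r\geq1$. Then the following are equivalent:
\begin{itemize}
\item[\rm(A1)] $D$ preserves affine tensors on every $d$-dimensional Lie groupoid;
\item[\rm(A2)] $D$ takes multiplicative tensors to affine tensors on every $d$-dimensional Lie groupoid;
\item[\rm(A3)] $D$ is connected.
\end{itemize}
The following are also equivalent:
\begin{itemize}
\item[\rm(M1)] $D$ is a multilinear functor of the $2$-vector spaces for every $d$-dimensional Lie groupoid;
\item[\rm(M2)] $D$ preserves multiplicative tensors on every $d$-dimensional Lie groupoid;
\item[\rm(M3)] $D$ is connected and $\ell$ is even.
\end{itemize}
\end{Thm}
\begin{proof}
In view of Theorem \ref{main}, only (A2)$\Rightarrow$(A3) and (M2)$\Rightarrow$(M3) remain. One groupoid suffices for both:
\[\G=\R^r\times\R^r\times\R^{d-2r},\qquad (x,y,z)(y,y',z)=(x,y',z).\]
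Let $E=\oplus^pT^*\R^r\oplus^qT\R^r$. For $m,m'\in E$ over $x,y$, let $(m,m')\in\bG$ be the following element over $(x,y,0)$. Its vector entries are $(u,u',0)$ and its covector entries are $(\mu,-\mu',0)$, where $u,\mu$ and $u',\mu'$ are the entries of $m$ and $m'$. By \eqref{cot} we have $(m,m')(m',m'')=(m,m'')$.

For $K\in T^{p,q}(\R^r)$, let $K^{(1)}$ and $K^{(2)}$ be its trivial extensions to $\G$ from the first and the second factor. We may regard $K$ as a section of $A^{\otimes p}\otimes T^*M^{\otimes q}$. The multiplicative tensor $\delta K$ is then
\[\delta K=K^{(1)}+(-1)^{p+1}K^{(2)},\qquad (\delta K)(m,m')=K(m)-K(m').\]

Assume (A2), and let $\Lambda$ be a disconnected graph. Divide its vertices, inner and outer, into nonempty sets $V'$ and $V''$ with no edge between them. Assign the $r$ coordinates of $\R^r$ to its edges, and choose three distinct points $x',x'',x_0\in\R^r$. For an inner vertex $v\in V'$, let $K_v$ be the test tensor of $\Lambda$ at $v$, translated to $x'$ and cut off so that it vanishes near $x''$ and $x_0$. For $v\in V''$, do the same with $x'$ and $x''$ exchanged.

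Let $m'\in E$ lie over $x'$, with the test vectors and covectors in the entries belonging to $V'$ and with zero in the other entries. Define $m''$ over $x''$ in the same way using $V''$, and let $o$ be the zero element over $x_0$. The tensor $H=D(\delta K_1,\dots,\delta K_n)$ is affine, so
\begin{equation}\label{four}
H(m',m'')=H(m',o)+H(o,m'')-H(o,o).
\end{equation}
Near $(x',x'',0)$ we have $\delta K_v=K_v^{(1)}$ for $v\in V'$ and $\delta K_v=\pm K_v^{(2)}$ for $v\in V''$. Up to signs and a translation, these tensors and the entries of $(m',m'')$ are test data for $\Lambda$ on $\R^d$, in which the edges of $V'$ use $x$-coordinates and those of $V''$ use $y$-coordinates. By \eqref{test}, the left hand side of \eqref{four} is $\pm c_\Lambda$.

If $V''$ contains an outer vertex, then $(m',o)$ and $(o,o)$ have a zero entry. Otherwise $V''$ contains an inner vertex $v$, and $\delta K_v$ vanishes near $(x',x_0,0)$ and near $(x_0,x_0,0)$. In both cases $H(m',o)=H(o,o)=0$. The same argument with $V'$ gives $H(o,m'')=0$. Hence $c_\Lambda=0$, which proves (A3).

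Assume (M2). Then $D$ is connected by what we have just shown. For arbitrary $K_v$, expand $D(\delta K_1,\dots,\delta K_n)$ by multilinearity. In a term containing both some $K_v^{(1)}$ and some $K_w^{(2)}$, every graph has an edge joining two inputs of different kinds. The index on this edge cannot be both an $x$-index and a $y$-index, so the term vanishes. Therefore
\[D(\delta K_1,\dots,\delta K_n)=D(K)^{(1)}+(-1)^{\ell+p+1}D(K)^{(2)}.\]
On the unit $(m,m)$ this takes the value $(1-(-1)^\ell)D(K)(m)$, which must be zero. By \eqref{test}, $D$ is nonzero on $\R^r$. So $\ell$ is even.
\end{proof}

The bound on the dimension cannot be improved.

\begin{Pro}\label{sharp}
Let $r\geq3$ and $r\leq d<2r$. There is a natural operator in dimension $d$, with $r$ edges, which satisfies {\rm(A1)} and {\rm(M1)} but is not given by a connected operator.
\end{Pro}
\begin{proof}
For a function $\varphi$, an $r$-vector field $\Pi$ and an $r$-form $\Theta$, put $D(\varphi,\Pi,\Theta)=\varphi\langle\Pi,\Theta\rangle$. Extend $D$ to all tensors of these types by skew-symmetrization. Its graphs have $r$ edges, and $\varphi$ is an isolated vertex in each of them. By \eqref{test}, $D$ is not given by a connected operator in dimension $d$. It suffices to show that $\langle\Pi,\Theta\rangle=0$ whenever $\Pi$ and $\Theta$ are affine and $\dim\G=d$.

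At $g\in\G$, write $T_g\G=U\oplus V\oplus W\oplus Z$ with $\ker ds=U\oplus W$ and $\ker dt=V\oplus W$. Then $\dim U=\dim V\leq d/2<r$. By Lemma \ref{crit}(1), $\Theta$ vanishes if one argument lies in $U\oplus W$ and another in $V\oplus W$. Similarly, $\Pi$ vanishes if one argument lies in $U^*\oplus Z^*$ and another in $V^*\oplus Z^*$.

Compute $\langle\Pi,\Theta\rangle$ in a basis adapted to the decomposition. A nonzero term involves $r$ distinct basis vectors, any two of which have types $UU$, $VV$ or $WZ$. Since $r\geq3$, they all lie in $U$ or all lie in $V$. This contradicts $\dim U=\dim V<r$.
\end{proof}

\section{Morita invariance}

Let $P$ be a Morita bibundle between Lie groupoids $\G\rightrightarrows M$ and $\mathcal H\rightrightarrows N$. Its linking groupoid is
\[\mathcal K=\G\sqcup P\sqcup P^{\mathrm{op}}\sqcup\mathcal H\ \rightrightarrows\ M\sqcup N,\]
where $P$ is the set of arrows from $N$ to $M$ and $P^{\mathrm{op}}$ consists of their inverses. Both $\G$ and $\mathcal H$ are open in $\mathcal K$, so tensors of every type can be restricted to them. The idea of replacing a Morita equivalence by embeddings is taken from the treatment of vector fields by Berwick-Evans and Lerman \cite{BL}.

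The pieces of $\mathcal K$ may have different dimensions. The definitions of Section 2 still make sense, but there may be no local bisection through a given arrow. So the following needs a proof.

\begin{Lem}
Theorem \ref{main} holds for $\mathcal K$.
\end{Lem}
\begin{proof}
Assume $j=\dim M-\dim N\geq0$. The pullback of $\mathcal K$ to $M\sqcup(N\times\R^j)$ is
\[\mathcal K'=\G\sqcup(P\times\R^j)\sqcup(\R^j\times P^{\mathrm{op}})\sqcup(\R^j\times\mathcal H\times\R^j),\]
and all its pieces have the same dimension. Let $\mathbb K$ and $\mathbb K'$ be the corresponding Whitney sums. Forgetting the $\R^j$-components of points, vectors and covectors is a groupoid morphism $\pi:\mathbb K'\to\mathbb K$, and it is surjective on composable pairs. Hence $F\mapsto F\circ\pi$ is injective, and $F$ is affine or multiplicative if and only if $F\circ\pi$ is. This map commutes with restriction to the units and with pullback by $s$ and $t$, and therefore with the structure maps of the $2$-vector spaces.

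The tensor $F\circ\pi$ is the trivial extension of $F$. Every edge in a graph of a connected operator $D$ meets an inner vertex, so $D(F_1\circ\pi,\dots,F_n\circ\pi)=D(F)\circ\pi$. Thus the theorem for $\mathcal K'$ implies the theorem for $\mathcal K$.
\end{proof}

\begin{Thm}\label{morita}
For all $p,q\geq0$, the restriction maps
\[\T^{p,q}(\G)\longleftarrow\T^{p,q}(\mathcal K)\longrightarrow\T^{p,q}(\mathcal H)\]
are linear functors which are fully faithful and surjective on objects. They commute strictly with all connected operators. In particular, for each bracket as in Corollary \ref{lie2}, the graded strict Lie $2$-algebras of $\G$ and $\mathcal H$ are joined by a span of strict morphisms which are equivalences of categories.
\end{Thm}
\begin{proof}
Restriction to an open subgroupoid is a linear functor and commutes with natural operators. By symmetry it remains to treat the functor to $\T^{p,q}(\G)$. The argument is the Morita invariance of groupoid cohomology \cite{Cr} in low degrees, carried out so as to preserve multilinearity.

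Let $\mathbb B$ be the base of $\mathbb K$. Cover $N$ by open sets $U_i$, $i\geq1$, over which $s:P\to N$ has sections. The source maps of $T\mathcal K$ and $T^*\mathcal K$ are fiberwise surjective. So these sections lift to sections $\sigma_i:\mathbb B|_{U_i}\to\mathbb K$ of $s$ which act linearly on each entry and satisfy $t\sigma_i(m)\in\bM$. Put $U_0=M$ and $\sigma_0(m)=1_m$.

\emph{Full faithfulness.} Let $\Phi$ be multiplicative on $\mathcal K$ with $\Phi|_\G=\delta f$. We must show that $f$ has a unique extension $\tilde f$ with $\delta\tilde f=\Phi$. Necessarily
\[\tilde f(m)=f(t\gamma)-\Phi(\gamma)\qquad\text{for any $\gamma\in\mathbb K$ with $s\gamma=m$ and $t\gamma\in\bM$.}\]
Any other choice of $\gamma$ has the form $\kappa\gamma$ with $\kappa\in\bG$. It gives the same value because $\Phi(\kappa)=f(t\kappa)-f(s\kappa)$. Taking $\gamma=\sigma_i(m)$ shows that $\tilde f$ is smooth and multilinear and extends $f$. For $\eta\in\mathbb K$, compute $\tilde f(t\eta)$ with some $\gamma$ and $\tilde f(s\eta)$ with $\gamma\eta$. This gives $\delta\tilde f(\eta)=\Phi(\gamma\eta)-\Phi(\gamma)=\Phi(\eta)$.

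\emph{Surjectivity.} Let $\Phi$ be multiplicative on $\G$. For $\eta\in\mathbb K$ with $t\eta$ over $U_i$ and $s\eta$ over $U_j$, put
\[\Phi_{ij}(\eta)=\Phi\big(\sigma_i(t\eta)\,\eta\,\sigma_j(s\eta)^{-1}\big).\]
This is smooth and multilinear, and $\Phi_{ik}(\eta\eta')=\Phi_{ij}(\eta)+\Phi_{jk}(\eta')$. Take a partition of unity $\chi_i$ subordinate to the $U_i$, pull it back to $\mathbb B$, and define
\[\tilde\Phi(\eta)=\sum_{i,j}\chi_i(t\eta)\chi_j(s\eta)\Phi_{ij}(\eta).\]
Multiplying the previous identity by $\chi_i(t\eta)\chi_j(s\eta)\chi_k(s\eta')$ and summing, we get $\tilde\Phi(\eta\eta')=\tilde\Phi(\eta)+\tilde\Phi(\eta')$. So $\tilde\Phi$ is multiplicative. It extends $\Phi$ because $\chi_0=1$ on $M$.
\end{proof}

Let $H^{p,q}(\G)=T^{p,q}_{\mult}(\G)/\mathrm{im}\,\delta$ be the space of isomorphism classes in $\T^{p,q}(\G)$. It is also the quotient of $T^{p,q}_{\aff}(\G)$ by the sum of the right- and left-invariant tensors. By \eqref{gauge} and its left version, every connected operator acts on these spaces.

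\begin{Cor}
A Morita equivalence induces isomorphisms $H^{p,q}(\G)\cong H^{p,q}(\mathcal H)$ which intertwine all connected operators.
\end{Cor}

For example, whether the Nijenhuis or the Haantjes torsion of a multiplicative $(1,1)$-tensor has the form $\ra f-\la f$ depends only on its class in $H^{1,1}(\G)$, and this property is preserved by Morita equivalence.

\begin{Rm}
For the Lie bracket of vector fields and the Schouten bracket, Theorem \ref{morita} gives the Morita invariance proved in \cite{BL,OW,BCLX}. Here the same span serves for all tensor types and all connected operators at once. By Theorem \ref{main}(3), operators with odd loop number act as zero on the spaces $H^{p,q}(\G)$. We leave open whether an operator with even loop number $\ell\geq2$ can act nontrivially on them.
\end{Rm}

\end{document}
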